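\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{A short proof of scattering for the defocusing, mass-critical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Dodson's theorem that every $L^2(\R)$ solution of the defocusing, mass-critical generalized KdV equation is global and scatters, with spacetime bounds depending only on the mass. Like the original proof, ours starts from the reduction to almost periodic solutions. We exclude these by an interaction estimate with a fixed Gaussian weight, a choice of rescaling times, and one induction on frequency.

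\section{Introduction}

This paper concerns real-valued solutions of the initial value problem
\begin{equation}\label{gkdv}
 u_t+u_{xxx}=(u^5)_x,\qquad u(0)=u_0\in L^2(\R).
\end{equation}
The equation is preserved by translations, by the reflection $u(-t,-x)$, and by the scaling $\lambda^{1/2}u(\lambda^3t,\lambda x)$. Its mass and energy are
\[
 M(u)=\int u^2\,dx,\qquad E(u)=\int \Big(\frac12u_x^2+\frac16u^6\Big)\,dx,
\]
and the scaling leaves the mass unchanged.

\begin{definition}[Solution]
A solution on an interval $I$ is a function which belongs to $C_tL^2_x\cap L^5_xL^{10}_t(J\times\R)$ for every compact interval $J\subset I$ and satisfies the equation in Duhamel form. It is maximal if it has no extension to a larger interval. In that case $I$ is called its lifespan.
\end{definition}

The local theory is due to Kenig, Ponce and Vega \cite{KPV}. For the formulation below see also \cite[Section 1 and Theorem 3.1]{KKSV}.

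\begin{theorem}[Local theory]\label{local}
Each $u_0\in L^2$ gives rise to a unique maximal solution $u$. Its lifespan $I$ is open, its mass is conserved, and the following hold.
\begin{enumerate}
\item If $u\in L^5_xL^{10}_t(I\times\R)$, then $I=\R$ and $u$ scatters: there are $u_\pm\in L^2$ with $\|u(t)-e^{-t\partial_x^3}u_\pm\|_{2}\to0$ as $t\to\pm\infty$.
\item Let $u_n$ be maximal solutions with $u_n(0)\to u_0$ in $L^2$, and let $J\subset I$ be a compact interval containing $0$. Then $u_n$ is defined on $J$ for large $n$, and $u_n\to u$ in $L^5_xL^{10}_t(J\times\R)$.
\item If $u(t_0)\in H^m$ for some $t_0\in I$ and some integer $m\ge1$, then $I=\R$, $u\in C(\R;H^m)$, and the energy is conserved.
\end{enumerate}
\end{theorem}

Our purpose is to give a new proof of the following theorem of Dodson \cite{D}.

\begin{theorem}[Spacetime bounds]\label{main}
There is a function $C:[0,\infty)\to[0,\infty)$ such that, for every $u_0\in L^2(\R)$, the maximal solution of \eqref{gkdv} is global and
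\[
 \|u\|_{L^5_xL^{10}_t(\R\times\R)}\le C(M(u_0)).
\]
In particular \eqref{gkdv} is globally well-posed in $L^2(\R)$, and every solution scatters in both time directions.
\end{theorem}

\begin{definition}[Almost periodic solution]\label{ap}
A solution $u$ on $I$ is almost periodic if there is a compact set $\K_0\subset L^2$ such that every $u(t)$, $t\in I$, has the form $\lambda^{1/2}f(\lambda(\cdot-y))$ with $f\in\K_0$, $\lambda>0$, $y\in\R$.
\end{definition}

The starting point of \cite{D}, and ours, is the reduction of Killip, Kwon, Shao and Visan.

\begin{theorem}[{\cite[Theorem 1.11]{KKSV}}]\label{reduction}
Assume that all solutions of $iv_t+v_{xx}=|v|^4v$ with data in $L^2(\R)$ are global and satisfy $\|v\|_{L^6_{t,x}(\R\times\R)}\le C(\|v(0)\|_2)$. If Theorem \ref{main} is false, then \eqref{gkdv} has a nonzero, maximal, almost periodic solution.
\end{theorem}

The assumption is the main theorem of \cite{DNLS}. Some such input is unavoidable, because Tao \cite{Tao} showed that Theorem \ref{main} implies it. What remains is the problem solved in \cite{D}, that of excluding the almost periodic solution. Theorem \ref{main} thus follows from the next statement, which we prove in full.

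\begin{theorem}[Rigidity]\label{rigidity}
Every maximal almost periodic solution of \eqref{gkdv} is zero.
\end{theorem}

Besides Theorem \ref{local}, the only result about dispersive equations quoted in the proof of Theorem \ref{rigidity} is the linear estimate \eqref{linear} below. No statement from \cite{D} is used.

In \cite{D} there are three scenarios for the frequency scale $N(t)$: the self-similar solution, the rapid double cascade and the quasi-soliton. The first is excluded using $U^p$ and $V^p$ spaces, frequency envelopes, a double Duhamel formula and a further iteration to gain regularity. The last is excluded by applying Tao's monotonicity formula \cite{Tao} to cutoffs of $u$, inside an interaction Morawetz functional whose scale varies in time. (References to parts of \cite{D} are to the arXiv version of April 2013.) Our proof is shorter for three reasons.

\medskip\noindent 1. With a fixed Gaussian weight, completing one square gives an interaction Morawetz estimate for \emph{every} finite energy solution (Theorem \ref{morawetz}). There are no cutoffs, and the proof uses no Strichartz estimate.

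\medskip\noindent 2. The self-similar solution is excluded by one inequality for the high frequencies (Lemma \ref{high}), used twice. The first use bounds them for all $t\ge1$. The second gives $H^1$ regularity in a single step.

\medskip\noindent 3. The other two scenarios are treated together. We rescale at a time that maximizes an explicit integral. The limit has finite energy and its frequency scale does not decay on average, which the fixed weight is enough to contradict.

\medskip
Several ideas are taken from earlier work. The comparison of the mass and energy currents is due to Tao \cite{Tao}; see also Kwon and Shao \cite{KwSh}. Its use in an interaction functional, in the spirit of \cite{CKSTT}, is due to Dodson \cite{D}, and was extended to higher powers in \cite{FLPV}. The plan of extracting a finite energy solution from Kato's identity \cite{Kato} is also from \cite{D}. Local constancy of $N(t)$, and the exclusion of self-similar solutions by additional regularity, are as in \cite{KTV}. Lemma \ref{longtime} is a long-time Strichartz estimate of the kind introduced in \cite{DLTS}; compare \cite[Theorem 5.3]{D}. Our choice of times is the device behind Riesz's rising sun lemma.

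\medskip\noindent\textbf{Remark:} Zhang, Liu and Li \cite{ZLL} recently proved scattering for the focusing equation below the ground state mass. They also rescale at maximizing times, for a different quantity, and then use estimates on moving half-lines and a nonlinear virial weight. For the defocusing equation they quote \cite{D}. The preprints \cite{P1,P2} concern the focusing equation as well; we have not had access to their full texts.

\medskip
Section 2 contains the estimate for high frequencies, and Section 3 the two consequences of the local conservation laws. Section 4 reduces Theorem \ref{rigidity} to two cases, which are excluded in Sections 5 and 6.

\section{Linear estimates}

For a compact interval $J$ define the following scale invariant norm, with all terms taken over $J\times\R$:
\[
 \|w\|_{S(J)}=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^5_xL^{10}_t}+\|w_x\|_{L^\infty_xL^2_t}+\big\||\partial_x|^{-1/4}w\big\|_{L^4_xL^\infty_t}.
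\]
It is subadditive in $J$. If $w_t+w_{xxx}=F_x$ on $J$, then by \cite{KPV} (see \cite[Lemma 2.1]{KKSV})
\begin{equation}\label{linear}
 \|w\|_{S(J)}\lesssim\|w(t_0)\|_2+\|F\|_{L^1_xL^2_t(J\times\R)}\qquad\text{for every }t_0\in J,
\end{equation}
with an absolute constant. By H\"older's inequality, $u\mapsto u^5$ is continuous from $L^5_xL^{10}_t$ to $L^1_xL^2_t$. Hence solutions lie in $S(J)$, and the convergence in part 2 of Theorem \ref{local} holds in $S(J)$.

Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\lambda>0$ let $P_{\le\lambda}$ be the Fourier multiplier $\chi(\xi/\lambda)$, and let $P_{>\lambda}=1-P_{\le\lambda}$. We write $u_{\le\lambda}=P_{\le\lambda}u$ and $u_{>\lambda}=P_{>\lambda}u$. By Minkowski's inequality, convolution in $x$ with an integrable kernel is bounded on each of the mixed norm spaces above. In particular these multipliers are bounded uniformly in $\lambda$. For a solution $u$ on $J$ put
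\[
 \cS(\lambda,J)=\|u_{>\lambda}\|_{S(J)},\qquad \cL(\lambda,J)=\sum_{m\ge1}10^{-m/4}\,\cS(10^{-m}\lambda,J).
\]
Note that $\cS(\lambda/10,J)\le2\cL(\lambda,J)$ and $\sum_{m\ge1}10^{-m/4}<2$.

\begin{lemma}[High frequencies]\label{high}
There is an absolute constant $C_1$ such that for all $\lambda>0$ and $t_0\in J$,
\begin{equation}\label{rec}
 \cS(\lambda,J)\le C_1\|u_{>\lambda}(t_0)\|_2+C_1\,\cS(\lambda/10,J)\,\cL(\lambda,J)^4.
\end{equation}
\end{lemma}

\begin{proof}
We omit $J$ from the notation. Write $u=h+l$ with $h=u_{>\lambda/10}$. The Fourier transform of $l^5$ is supported in $[-\lambda,\lambda]$, so $P_{>\lambda}(u^5)=P_{>\lambda}(u^5-l^5)$. Since $|u^5-l^5|\lesssim|h|^5+|h|l^4$,
\begin{equation}\label{split}
 \|P_{>\lambda}(u^5)\|_{L^1_xL^2_t}\lesssim\|h\|_{L^5_xL^{10}_t}^5+\|h\|_{L^\infty_xL^2_t}\|l\|_{L^4_xL^\infty_t}^4.
\end{equation}
The first term is at most $\cS(\lambda/10)^5\le16\,\cS(\lambda/10)\cL(\lambda)^4$.

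The symbol $(1-\chi(2\xi))/\xi$ belongs to $H^1(\R)$, so its kernel is integrable. After rescaling, this gives
\[
 \|h\|_{L^\infty_xL^2_t}\lesssim\lambda^{-1}\|h_x\|_{L^\infty_xL^2_t}\le\lambda^{-1}\cS(\lambda/10).
\]
Next, $l=\sum_{m\ge1}g_m$ with $g_m=u_{>10^{-m-1}\lambda}-u_{>10^{-m}\lambda}$, and the series converges uniformly by Bernstein's inequality. As $g_m$ has frequencies $|\xi|\sim10^{-m}\lambda$,
\[
 \|l\|_{L^4_xL^\infty_t}\lesssim\sum_{m\ge1}(10^{-m}\lambda)^{1/4}\big\||\partial_x|^{-1/4}g_m\big\|_{L^4_xL^\infty_t}\lesssim\lambda^{1/4}\cL(\lambda).
\]
The powers of $\lambda$ cancel in \eqref{split}. Now apply \eqref{linear} to $u_{>\lambda}$.
\end{proof}

\section{Local conservation of mass and energy}

The densities and currents of mass and energy are
\[
 \rho=u^2,\quad j=3u_x^2+\frac53u^6,\qquad e=\frac12u_x^2+\frac16u^6,\quad k=\frac32u_{xx}^2+10u^4u_x^2+\frac12u^{10}.
\]
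For solutions with data in $H^\infty=\bigcap_mH^m$, direct differentiation gives
\begin{equation}\label{laws}
\begin{aligned}
 \rho_t+\rho_{xxx}&=6u_xu_{xx}+2u(u^5)_x=j_x,\\
 e_t+e_{xxx}&=3u_{xx}u_{xxx}+2\big((u^5)_xu_x\big)_x+u^5(u^5)_x=k_x.
\end{aligned}
\end{equation}
For $R>0$ let
\[
 \phi_R(x)=\exp(-x^2/R^2),\qquad\psi_R(x)=\int_0^x\phi_R(y)\,dy.
\]
Then $|\psi_R(x)|\le\min\{|x|,R\}$ and $|\phi_R''|\le2R^{-2}$.

\begin{lemma}[Kato's inequality]\label{kato}
If $u$ is a solution on $[a,b]$, then for all $y\in\R$ and $R>0$,
\[
 \int_a^b\!\!\int\phi_R(x-y)u_x^2\,dx\,dt\le\int\min\{|x-y|,R\}\big(u(a,x)^2+u(b,x)^2\big)\,dx+\frac{b-a}{R^2}M(u).
\]
\end{lemma}

\begin{proof}
We may take $y=0$. For $H^\infty$ data, \eqref{laws} gives
\[
 \frac{d}{dt}\int\psi_R\,\rho\,dx=-\int\phi_R\,j\,dx+\int\phi_R''\,\rho\,dx.
\]
Integrate in time and use $j\ge3u_x^2$. In general, approximate $u(a)$ in $L^2$ by $H^\infty$ data. The solutions converge in $S([a,b])$ and $\phi_R\in L^1$, so both sides converge.
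\end{proof}

\begin{theorem}[Interaction Morawetz estimate]\label{morawetz}
If $u_0\in H^1$, then for all $T,R>0$,
\begin{equation}\label{mor}
 \int_0^T\!\!\iint\phi_R(x-y)\,u(t,x)^6u(t,y)^6\,dx\,dy\,dt\le108\Big(R+\frac{3T}{R^2}\Big)M(u)E(u).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to treat $u_0\in H^\infty$. Indeed, the solutions with data $P_{\le n}u_0$ are bounded in $H^1$ and converge to $u$ in $C([0,T];L^2)$, hence in $C([0,T];L^6)$, and their masses and energies converge.

Define
\[
 Q(f,g)=\iint\phi_R(x-y)f(x)g(y)\,dx\,dy,\qquad Z(t)=\iint\psi_R(x-y)\,e(t,x)\rho(t,y)\,dx\,dy.
\]
The form $Q$ is symmetric, and $Q(f,f)\ge0$ because $\phi_R$ has positive Fourier transform. Moreover
\begin{equation}\label{second}
 Q(f_{xx},g)=Q(f,g_{xx}),\qquad|Q(f,g_{xx})|\le2R^{-2}\|f\|_1\|g\|_1.
\end{equation}
Differentiate $Z$ using \eqref{laws}. The two third order terms cancel, since $(\partial_x^3+\partial_y^3)\psi_R(x-y)=0$. This leaves
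\begin{equation}\label{Zdot}
 -Z'(t)=Q(k,\rho)-Q(e,j).
\end{equation}

Put
\[
 q=u_x^2+\frac49u^6,\qquad w=-u_{xx}+\frac49u^5.
\]
Then $e=\frac12(q-\frac19u^6)$ and $j=3(q+\frac19u^6)$, so
\begin{equation}\label{ej}
 Q(e,j)=\frac32Q(q,q)-\frac1{54}Q(u^6,u^6).
\end{equation}
Using $u^5u_{xx}=\frac16(u^6)_{xx}-5u^4u_x^2$ we also find
\[
 k=\frac32w^2+\frac29(u^6)_{xx}+\frac{10}3u^4u_x^2+\frac{11}{54}u^{10}\ \ge\ \frac32w^2+\frac29(u^6)_{xx}.
\]
Integrating $\big(w(x)u(y)-u(x)w(y)\big)^2\ge0$ against $\phi_R(x-y)$ shows that $Q(w^2,\rho)\ge Q(uw,uw)$. Since $uw=q-\frac12\rho_{xx}$ and $Q(\rho_{xx},\rho_{xx})\ge0$, it follows that
\begin{equation}\label{krho}
 Q(k,\rho)\ge\frac32Q(q,q)-Q\Big(\frac32q-\frac29u^6,\ \rho_{xx}\Big).
\end{equation}
Finally $0\le\frac32q-\frac29u^6=\frac32u_x^2+\frac49u^6\le3e$. Combining \eqref{second}--\eqref{krho},
\[
 -Z'(t)\ge\frac1{54}Q(u^6,u^6)-\frac6{R^2}M(u)E(u).
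\]
Integrate over $[0,T]$ and use $|Z(t)|\le R\,M(u)E(u)$.
\end{proof}

\section{Concentration compactness}

It is convenient to make the scale and the center continuous functions of the profile. For $0\ne f\in L^2$ define $N[f]>0$, and then $x[f]\in\R$, by
\[
 \int\frac{N[f]^2-\xi^2}{N[f]^2+\xi^2}\,|\hat f(\xi)|^2\,d\xi=0,\qquad\int\arctan\big(N[f](x[f]-y)\big)f(y)^2\,dy=0.
\]
Each integral is strictly increasing in its unknown, takes both signs, and is jointly continuous in the unknown and $f$. Thus $N[f]$ and $x[f]$ are well defined and continuous in $f$. If $g=\lambda^{1/2}f(\lambda(\cdot-y))$, then $N[g]=\lambda N[f]$ and $x[g]=y+x[f]/\lambda$. Consequently the normalized profile
\[
 f^\sharp(y)=N[f]^{-1/2}f\big(x[f]+y/N[f]\big)
\]
depends continuously on $f$ and is unchanged when $f$ is translated or rescaled.

Suppose that Theorem \ref{rigidity} fails. From now on $u$ is a maximal almost periodic solution with lifespan $I$ and mass $M>0$, and implicit constants may depend on $u$. Write $N(t)=N[u(t)]$ and $x(t)=x[u(t)]$. With $\K_0$ as in Definition \ref{ap}, the set
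\[
 \K=\{f^\sharp:f\in\K_0,\ M(f)=M\}
\]
is compact and contains $u(t)^\sharp$ for every $t\in I$. Each $f\in\K$ has mass $M$ and satisfies $N[f]=1$ and $x[f]=0$. By compactness,
\begin{equation}\label{tight}
 \lim_{r\to\infty}\ \sup_{f\in\K}\int_{|y|\ge r}f(y)^2\,dy=0.
\end{equation}

\begin{lemma}[Local constancy]\label{const}
There are $\delta>0$ and a bounded nonincreasing function $\omega$ on $(0,\infty)$, tending to zero at infinity, with the following properties. For each $s\in I$ the interval $J(s)=\{t:|t-s|\le\delta N(s)^{-3}\}$ lies in $I$, and for $t\in J(s)$ and $\lambda>0$,
\[
 \tfrac12N(s)\le N(t)\le2N(s),\qquad|x(t)-x(s)|\le N(s)^{-1},\qquad\cS(\lambda,J(s))\le\omega\big(\lambda/N(s)\big).
\]
\end{lemma}

\begin{proof}
By scaling and translation, it suffices to prove these bounds with $s=0$ for the solutions $v_f$ with data $f\in\K$. By Theorem \ref{local} and compactness, all $v_f$ exist on a common interval $J=[-\delta,\delta]$, and $f\mapsto v_f$ is continuous into $S(J)$. The functions $N[v_f(t)]$ and $x[v_f(t)]$ are uniformly continuous on $J\times\K$, and equal $1$ and $0$ at $t=0$. Decreasing $\delta$ gives the first two bounds.

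By \eqref{linear},
\[
 \|P_{>\lambda}v_f\|_{S(J)}\lesssim\|P_{>\lambda}f\|_2+\|P_{>\lambda}(v_f^5)\|_{L^1_xL^2_t}.
\]
Here $f$ and $v_f^5$ range over compact subsets of $L^2$ and $L^1_xL^2_t$. On both spaces the operators $P_{>\lambda}$ are uniformly bounded and tend strongly to zero as $\lambda\to\infty$, so they tend to zero uniformly on compact sets. We may therefore take $\omega(A)=\sup\{\|P_{>\lambda}v_f\|_{S(J)}:f\in\K,\ \lambda\ge A\}$.
\end{proof}

\begin{corollary}\label{motion}
For $s\le t$ in $I$,
\[
 N(t)^{-3}\lesssim N(s)^{-3}+(t-s),\qquad|x(t)-x(s)|\lesssim N(s)^{-1}+\int_s^tN(\tau)^2\,d\tau.
\]
\end{corollary}

\begin{proof}
If $s\in J(t)$, then $N(s)\le2N(t)$. Otherwise $\delta N(t)^{-3}<t-s$. This proves the first bound.

For the second, let $s_0=s$ and $s_{i+1}=s_i+\delta N(s_i)^{-3}$. Since $N$ is bounded on $[s,t]$, there is an $l$ with $s_l\le t<s_{l+1}$. Then $|x(t)-x(s)|\le\sum_{i=0}^lN(s_i)^{-1}$, and $N(s_i)^{-1}\lesssim\int_{s_{i-1}}^{s_i}N^2\,d\tau$ for $i\ge1$.
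\end{proof}

We distinguish two cases according to the size of
\[
 \Gamma=\sup_{a,b\in I,\ a<b}(b-a)\min\{N(a),N(b)\}^3.
\]

\noindent\textbf{Case 1:} $\Gamma<\infty$ (self-similar solution). By Lemma \ref{const}, $N(t)\to\infty$ at any finite endpoint of $I$. Hence $I$ cannot have two finite endpoints. After a reflection and a translation in time, which preserve almost periodicity and $\Gamma$, we may assume that $[0,\infty)\subset I$. Taking $a=0$ and $b$ large in the definition of $\Gamma$, and using the continuity of $N$, we obtain
\begin{equation}\label{ss}
 N(t)\lesssim t^{-1/3}\qquad\text{for }t\ge1.
\end{equation}

\noindent\textbf{Case 2:} $\Gamma=\infty$ (quasi-soliton or rapid cascade).

\section{The self-similar solution}

\begin{theorem}\label{case1}
Case 1 does not occur.
\end{theorem}

Assume \eqref{ss}, and let $T_n=1000^n$ for $n\ge0$. The interval $[T_n,T_{n+1}]$ is covered by a bounded number of intervals $J(s)$ with $s\in[T_n,T_{n+1}]$, and $N(s)\lesssim10^{-n}$ for such $s$. Lemma \ref{const} therefore provides a bounded nonincreasing function $\beta$, tending to zero at infinity, such that
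\begin{equation}\label{block}
 \cS(\lambda,[T_n,T_{n+1}])\le\beta(10^n\lambda)\qquad\text{for all }n\ge0,\ \lambda>0.
\end{equation}
By dominated convergence,
\[
 \epsilon(A):=\beta(A)+\sum_{m\ge1}m\,10^{-m/4}\beta(10^{-m}A)\longrightarrow0\qquad\text{as }A\to\infty.
\]

\begin{lemma}[Long-time estimate]\label{longtime}
For all sufficiently large $A$, uniformly in the integer $L\ge1$,
\[
 \cS(A,[1,T_L])+\cL(A,[1,T_L])\lesssim\epsilon(A).
\]
\end{lemma}

\begin{proof}
Fix $L$, and let $A$ be so large that $\epsilon=\epsilon(A)$ satisfies $2(1+4C_1)^5\epsilon^4\le1$. For $0\le n<L$ put
\[
 \cS_n=\cS(10^{-n}A,[T_n,T_L]),\qquad\cL_n=\cL(10^{-n}A,[T_n,T_L]),
\]
and put $\cS_n=0$ for $n\ge L$. We prove $\cS_n\le2C_1\epsilon$ by downward induction on $n$.

Let $n<L$ and suppose that the bound holds for all larger indices. For $m\ge1$, cover $[T_n,T_L]$ by the $m$ intervals $[T_i,T_{i+1}]$ with $n\le i<n+m$, together with $[T_{n+m},T_L]$ if $n+m<L$. By \eqref{block},
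\[
 \cS(10^{-n-m}A,[T_n,T_L])\le m\,\beta(10^{-m}A)+\cS_{n+m}.
\]
Multiplying by $10^{-m/4}$ and summing gives $\cL_n\le(1+4C_1)\epsilon$. Also $\|u_{>10^{-n}A}(T_n)\|_2\le\beta(A)\le\epsilon$ by \eqref{block}. So \eqref{rec}, with $t_0=T_n$, yields
\[
 \cS_n\le C_1\epsilon+2C_1\cL_n^5\le2C_1\epsilon.
\]
This completes the induction. The bounds for $\cS_0$ and $\cL_0$ are the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{case1}]
Let $\cS(A)=\lim_{L\to\infty}\cS(A,[1,T_L])$. The limit is monotone, and it is finite for large $A$ by Lemma \ref{longtime}. Apply \eqref{rec} on $[1,T_L]$ again, this time with $t_0=T_L$. Since $\|u_{>A}(T_L)\|_2\le\beta(10^LA)\to0$ as $L\to\infty$, we get
\[
 \cS(A)\lesssim\epsilon(A)^4\,\cS(A/10)\qquad\text{for large }A.
\]
Thus $\cS(10^{n+1})\le\frac1{100}\cS(10^n)$ for all large $n$. Together with conservation of mass, this gives
\[
 \sup_{t\ge1}\|u_{>10^n}(t)\|_2\lesssim\min\{1,10^{-2n}\}\qquad\text{for all }n\in\mathbf{Z}.
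\]
In particular $u(t)\in H^1$ for $t\ge1$, with
\[
 \|u_x(t)\|_2\lesssim\sum_{n\in\mathbf{Z}}10^n\|u_{>10^n}(t)\|_2.
\]
The $n$th term is $O(10^{-|n|})$ uniformly in $t\ge1$, and it tends to zero as $t\to\infty$ by \eqref{block}. Hence $\|u_x(t)\|_2\to0$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
 \|f\|_6^6\le M(f)^2\|f_x\|_2^2
\end{equation}
and conservation of energy now give $E(u)=0$. So $u=0$, contrary to $M>0$.
\end{proof}

\section{Quasi-solitons and rapid cascades}

We first record what Theorem \ref{morawetz} says about almost periodic solutions.

\begin{lemma}\label{decay}
Let $v$ be a solution with $v(0)\in H^1$ and $v(t)^\sharp\in\K$ for all $t\ge0$. Then
\[
 \int_0^TN[v(t)]^2\,dt\lesssim_vT^{2/3}\qquad\text{for }T\ge1.
\]
\end{lemma}

\begin{proof}
By \eqref{tight} there is an $r$ such that every $f\in\K$ has mass at least $M/2$ in $[-r,r]$. H\"older's inequality gives $\int_{-r}^rf^6\gtrsim1$, and so
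\[
 \int_{|y-x[v(t)]|\le r/N[v(t)]}v(t,y)^6\,dy\gtrsim N[v(t)]^2.
\]
Take $R=T^{1/3}$ in \eqref{mor}. At times when $N[v(t)]\ge1/R$, the double integral there is $\gtrsim N[v(t)]^4$. At all other times $N[v(t)]^4\le T^{-4/3}$. Hence $\int_0^TN[v(t)]^4\,dt\lesssim_vT^{1/3}$, and the lemma follows by Cauchy--Schwarz.
\end{proof}

\begin{theorem}\label{case2}
Case 2 does not occur.
\end{theorem}

\begin{proof}
Suppose that $a_n<b_n$ in $I$ satisfy $(b_n-a_n)\min\{N(a_n),N(b_n)\}^3\to\infty$. Put
\[
 X_n=\int_{a_n}^{b_n}N(t)^2\,dt,\qquad y_n=x(a_n).
\]
By Corollary \ref{motion}, $N(t)\gtrsim(b_n-a_n)^{-1/3}$ on $[a_n,b_n]$, so $X_n\gtrsim(b_n-a_n)^{1/3}$. It follows that
\begin{equation}\label{ends}
 X_nN(a_n)\to\infty,\qquad X_nN(b_n)\to\infty,
\end{equation}
and, using Corollary \ref{motion} once more, that
\begin{equation}\label{inside}
 N(t)^{-1}+|x(t)-y_n|\lesssim X_n\qquad\text{for }t\in[a_n,b_n].
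\end{equation}

\emph{Step 1: a bound on a wide window.} By \eqref{tight} and \eqref{ends} there are $\eta_n>0$ with $\eta_n\to0$ such that, for $t=a_n$ and $t=b_n$, the mass of $u(t)$ in $\{|x-x(t)|\ge X_n\}$ is at most $\eta_n$. Set
\[
 R_n=X_n/\eta_n,\qquad D_n(t)=\int\phi_{R_n}(x-y_n)\,u_x(t,x)^2\,dx.
\]
By Lemma \ref{kato} and \eqref{inside},
\[
 \int_{a_n}^{b_n}D_n\,dt\lesssim X_n+\eta_nR_n+\frac{b_n-a_n}{R_n^2}\lesssim X_n.
\]
Fix $C_0>0$, independent of $n$, such that the left side is at most $C_0X_n$.

\emph{Step 2: the choice of times.} Let $t_n\in[a_n,b_n]$ maximize the continuous function
\[
 G_n(t)=\int_{a_n}^t\big(D_n-2C_0N^2\big)\,d\tau.
\]
Since $G_n(t)\le G_n(t_n)$,
\begin{equation}\label{sun}
 \int_{t_n}^tD_n\,d\tau\le2C_0\int_{t_n}^tN^2\,d\tau\qquad\text{for all }t\in[t_n,b_n].
\end{equation}
Since $G_n(t_n)\ge G_n(a_n)=0$, Step 1 gives $\int_{a_n}^{t_n}N^2\,d\tau\le X_n/2$. So by \eqref{ends},
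\begin{equation}\label{long}
 N(b_n)\int_{t_n}^{b_n}N^2\,d\tau\ge\frac12X_nN(b_n)\longrightarrow\infty.
\end{equation}

\emph{Step 3: the limit.} Let $\lambda_n=N(t_n)$ and
\[
 v_n(s,y)=\lambda_n^{-1/2}u\big(t_n+\lambda_n^{-3}s,\ x(t_n)+\lambda_n^{-1}y\big),\qquad s_n=\lambda_n^3(b_n-t_n).
\]
Then $v_n(0)\in\K$. After passing to a subsequence, $v_n(0)$ converges in $L^2$ to the initial value of a maximal solution $v$ of mass $M$. Fix $T>0$ in the lifespan of $v$. We have $v_n\to v$ in $S([0,T])$. Hence $v(s)^\sharp\in\K$ for $s\in[0,T]$, and $N[v_n(s)]\to N[v(s)]$ uniformly on $[0,T]$.

The left side of \eqref{long} is scale invariant, and equals $N[v_n(s_n)]\int_0^{s_n}N[v_n(s)]^2\,ds$. It would be bounded along any subsequence with $s_n\le T$. Therefore $s_n>T$ for large $n$, and \eqref{sun} rescales to
\[
 \int_0^T\!\!\int\phi_{R_n}\big(x(t_n)-y_n+\lambda_n^{-1}y\big)\,(\partial_yv_n)^2\,dy\,ds\le2C_0\int_0^TN[v_n(s)]^2\,ds.
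\]
By \eqref{inside} the argument of $\phi_{R_n}$ is $O((1+|y|)\eta_nR_n)$, so the weight tends to $1$ locally uniformly in $y$. Also $\partial_yv_n\to\partial_yv$ in $L^\infty_yL^2_s$. Restrict the integral to $|y|\le r$, let $n\to\infty$, and then let $r\to\infty$. The result is
\begin{equation}\label{limit}
 \int_0^T\|v_y(s)\|_2^2\,ds\le2C_0\int_0^TN[v(s)]^2\,ds.
\end{equation}

In particular $v(s)\in H^1$ for some $s$. By Theorem \ref{local}, $v$ is a global $H^1$ solution with constant energy $E(v)>0$. Thus \eqref{limit} holds for every $T>0$, and $v(s)^\sharp\in\K$ for every $s\ge0$. By \eqref{GN}, $\|v_y(s)\|_2^2\gtrsim E(v)$. Now \eqref{limit} and Lemma \ref{decay} give
\[
 E(v)\,T\lesssim_vT^{2/3}\qquad\text{for all }T\ge1,
\]
which is false for large $T$.
\end{proof}

Theorems \ref{case1} and \ref{case2} prove Theorem \ref{rigidity}. By Theorem \ref{reduction} and \cite{DNLS}, this proves Theorem \ref{main}.

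\end{document}
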